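\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}

\title[Difference sets up to doubling $2d$]{Sharp lower bounds for higher dimensional difference sets up to doubling $2d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq3$ and let $A\subseteq\R^d$ be a finite set that lies in no hyperplane. We show that if $A$ meets exactly $r>2d$ lines in some direction, then
\[
|A-A|\geq\Big(2d-\frac{3}{\lceil r/2\rceil-d+3}\Big)\Big(|A|-\frac r2\Big).
\]
We determine, for every $s$, the best coefficient in a lower bound for $|A-A|$ among large sets that cannot be covered by $s$ parallel lines, and for $s\geq2d$ we also find the best additive constant. These coefficients rise from the value $2d-2+1/(d-1)$ obtained by Mudgal and by Conlon and Lim to the limit $2d$, at which covering by boundedly many lines fails.
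\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of differences determined by a finite set in Euclidean space. For finite, non-empty $A,B\subseteq\R^d$ we put $A\pm B=\{a\pm b: a\in A,\ b\in B\}$, and we write $\dim A$ for the dimension of the affine span of $A$.

Freiman, Heppes and Uhrin \cite{FHU} showed that $|A-A|\geq(d+1)|A|-d(d+1)/2$ when $\dim A=d$, and Ruzsa \cite{Ru} extended this to distinct summands. The bound is sharp for $d\leq2$. Stanchescu found the sharp bound for $d=3$ in \cite{St98}, and conjectured in \cite{St01} that in general
\begin{equation}\label{stan}
|A-A|\geq\Big(2d-2+\frac1{d-1}\Big)|A|-(2d^2-4d+3).
\end{equation}
Building on \cite{Mu1}, Mudgal \cite{Mu2} proved \eqref{stan} up to an error $O_d(|A|^{1-\delta})$. Independently, Conlon and Lim \cite{CL} proved \eqref{stan} for all $A$ that are large in terms of $d$.

The examples attaining \eqref{stan} lie on $2d-2$ parallel lines. Both \cite{Mu2} and \cite{CL} show that a set essentially has this shape if $|A-A|/|A|$ exceeds the minimum by only a small constant, and Conlon and Lim ask how large that constant may be. More generally, one can ask how the lower bound improves as more lines are needed to cover $A$. In the plane this is well understood. Grynkiewicz and Serra \cite{GS}, extending work of Freiman and of Stanchescu \cite{StP} on sumsets, proved an inequality which gives
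\begin{equation}\label{gs}
|A-A|\geq(4-2/r)(|A|-r/2)
\end{equation}
whenever $A\subseteq\R^2$ meets exactly $r$ lines in some direction.

We prove the analogue of \eqref{gs} in every dimension. For $d\geq3$, define the non-decreasing function
\begin{equation}\label{cdef}
c_d(r)=\begin{cases}
2d-2+\frac1{d-1}&\text{if } r\leq2d-2,\\[2pt]
2d-\frac54&\text{if } r\in\{2d-1,2d\}\text{ and }d\geq4,\\[2pt]
5&\text{if } r\in\{5,6\}\text{ and }d=3,\\[2pt]
2d-\frac{3}{\lceil r/2\rceil-d+3}&\text{if } r\geq2d+1.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $d\geq3$ and let $A\subseteq\R^d$ be finite with $\dim A=d$. If $A$ meets exactly $r$ lines in some direction, then
\[ |A-A|\geq c_d(r)(|A|-r/2). \]
\end{theorem}

No assumption is made on $|A|$. For $r=2d-2$ the bound is exactly \eqref{stan}. For large sets we can remove the reference to a direction, and the result is optimal even in its additive constant.

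\begin{theorem}\label{cover}
There is an absolute constant $C$ with the following property. Let $d\geq3$ and $k\geq4$ be integers, and put
\[ \kappa(d,k)=2d^2+6k-21-6(d-3)/k. \]
Let $A\subseteq\R^d$ be finite, with $\dim A=d$ and $|A|\geq(dk)^{C\log^6d}$. If $A$ cannot be covered by $2d+2k-8$ parallel lines, then
\begin{equation}\label{sharp}
|A-A|\geq(2d-3/k)|A|-\kappa(d,k).
\end{equation}
Equality holds for arbitrarily large sets that cannot be covered by $2d+2k-7$ parallel lines.
\end{theorem}

\begin{corollary}\label{cor}
Let $d\geq3$ and $s\geq1$. If a finite $d$-dimensional set $A\subseteq\R^d$ cannot be covered by fewer than $s$ parallel lines, then
\[ |A-A|\geq c_d(s)|A|-O_{d,s}(1). \]
The coefficient $c_d(s)$ is best possible for all $d$ and $s$.
\end{corollary}

The case $s=1$ recovers the main theorem of \cite{Mu2} with a bounded error term, and the case $s=2d-1$ answers the covering part of the question of Conlon and Lim. Our main concern is the infinite sequence of thresholds in the last line of \eqref{cdef}. These tend to $2d$. Hence there are sets with $|A-A|<2d|A|$ that need arbitrarily many lines, and Corollary \ref{cor} treats the whole range in which a covering theorem is possible. We have not optimised the size condition in Theorem \ref{cover}, and we do not know whether it can be dropped.

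The main ingredient is a classification of the sets for which the Freiman--Heppes--Uhrin coefficient is nearly attained. The \emph{deficiency} of a finite, non-empty set $Y$ is
\[ \Delta(Y)=(\dim Y+1)|Y|-|Y-Y|. \]
Write $\ee_1,\dots,\ee_h$ for the standard basis of $\R^h$, and set
\begin{gather*}
C_h=\{\pm\ee_1,\dots,\pm\ee_h\},\qquad C_h^-=C_h\setminus\{-\ee_h\},\qquad C_h^0=C_h\cup\{0\},\\
Q_h=C_h\cup\{\pm(\ee_1+\ee_2+\ee_3)\}\quad(h\geq3).
\end{gather*}
A \emph{ladder} is an affine copy of $L_s=\{0,1\}\times\{1,\dots,s\}$ with $s\geq2$; note that $C_2$ is a ladder. A \emph{simplex} is an affinely independent set.

\begin{theorem}\label{class}
Let $Y$ be a finite set of dimension $h$. Then $\Delta(Y)\leq\min(h,3)$, unless $Y$ is affinely equivalent to one of the following \emph{exceptional} sets:
\begin{enumerate}
\item a ladder, for which $h=2$ and $\Delta=3$;
\item $C_h$ with $h\geq3$, for which $\Delta=2h-1$;
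\item $Q_h$ with $h\geq3$, for which $\Delta=5$;
\item a simplex, $C_h^-$ or $C_h^0$ with $h\geq4$, for which $\Delta=h$.
\end{enumerate}
\end{theorem}

The planar case is due to Freiman, Heppes and Uhrin \cite{FHU} and Stanchescu \cite{St98}. Our proof removes extreme points, in the tradition of \cite{FHU,Ru}. Projecting along a family of lines, as we do to prove Theorem \ref{main}, is also a standard device; see \cite{CL,GS,Mu2,St98}. The further idea needed here is to order the lines by the number of points they contain, and to show that the deficiency of the richest lines is cancelled by differences involving the first few poorer ones.

In \S2 we collect preliminaries and give the extremal examples. In \S3 we deduce Theorems \ref{main} and \ref{cover} and Corollary \ref{cor} from a statement about ordered sets, Proposition \ref{key}. Theorem \ref{class} is proved in \S4, and Proposition \ref{key} in \S5.

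\section{Preliminaries and examples}

A \emph{class} of a set $Y$ is a pair $\{w,-w\}$ with $0\neq w\in Y-Y$. If $Y\subseteq Y'$ both have dimension $h$ and $|Y'|=|Y|+t$, then the number of classes of $Y'$ that are not classes of $Y$ is
\begin{equation}\label{new}
\tfrac12\big(t(h+1)+\Delta(Y)-\Delta(Y')\big).
\end{equation}
We put $\xi(Y)=|Y|-2\dim Y$. By \emph{symmetric} we always mean centrally symmetric. A symmetric set has $\xi\geq0$. It is a copy of $C_h$ if $\xi=0$, and of $C_h^0$ if $\xi=1$.

Let $\lambda(Y)$ be the least number of parallel lines that cover $Y$. Projection along a line lowers dimension by at most one and preserves symmetry. So if $\dim Y=h$, then
\begin{equation}\label{lam}
\lambda(Y)\geq h,\quad\text{and}\quad\lambda(Y)\geq2h-2\ \text{ if $Y$ has a symmetric subset of dimension $h$.}
\end{equation}
By considering an end point of $Y$ on each line parallel to $v$, we also have
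\begin{equation}\label{shift}
|Y\cup(Y+v)|\geq|Y|+\lambda(Y)\qquad(v\neq0).
\end{equation}

We need one deep result, in order to find a direction with few lines.

\begin{lemma}\label{lines}
Let $d\geq3$ and $T\geq1$. Suppose that $A\subseteq\R^d$ satisfies $|A-A|\leq2d|A|$ and $|A|\geq(dT)^{C_0\log^6d}$, where $C_0$ is a suitable absolute constant. Then $A$ can be covered by at most $|A|/T$ parallel lines.
\end{lemma}

\begin{proof}
Sanders \cite[Theorem 1.1]{Sa} proved that if $A$ is a finite subset of an abelian group with $|A-A|\leq K|A|$, then $2A-2A$ contains a proper coset progression of rank $O(\log^62K)$ and size at least $\exp(-O(\log^72K))|A|$. Take $K=2d$. As $\R^d$ is torsion-free, the longest side of this progression gives an arithmetic progression $P\subseteq2A-2A$, and $|P|\geq K^5T$ if $C_0$ is large. If $A$ meets $r$ lines parallel to $P$, the Pl\"unnecke--Ruzsa inequality \cite[Chapter 6]{TV} gives
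\[ r|P|\leq|A+P|\leq|3A-2A|\leq K^5|A|.\qedhere \]
\end{proof}

We now describe the examples. Let $Y\subseteq\R^h$ be $h$-dimensional with $Y=-Y$, let $j=d-1-h\geq0$, and let $P_N=-P_N$ be an arithmetic progression of $N$ real numbers. With $C_0=\emptyset$ in the notation for cross-polytopes, define
\[ A_N(Y)=(Y\times\{0\}\times P_N)\cup(\{0\}\times C_j\times\{0\})\subseteq\R^h\times\R^j\times\R. \]
Sorting differences by their component in $\R^j$ gives
\begin{equation}\label{example}
|A_N(Y)|=N|Y|+2j,\qquad|A_N(Y)-A_N(Y)|=(2N-1)|Y-Y|+2jN|Y|+2j^2.
\end{equation}
For large $N$ this set is $d$-dimensional and needs exactly $|Y|+2j$ parallel lines. The ratio of the two quantities in \eqref{example} tends to $2d-2\Delta(Y)/|Y|$.

The choice $Y=C_{d-1}$ is Stanchescu's example \cite{St01}. The choice $Y=Q_3$ for $d\geq4$, or a centred $L_3$ for $d=3$, needs $2d$ lines and has limiting ratio $c_d(2d)$. A centred $L_k$ needs $2d+2k-6$ lines. Since $|L_k-L_k|=6k-3$, substitution in \eqref{example} shows that it gives equality in \eqref{sharp} for every $N\geq1$. Finally, $c_d(r)=c_d(r+1)$ for odd $r$. This proves all the sharpness assertions of \S1.

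\section{Proofs of Theorems \ref{main} and \ref{cover}}

Let $X=\{x_1,\dots,x_r\}\subseteq\R^m$ be an ordered set of dimension $m$, and put $X_l=\{x_1,\dots,x_l\}$. For each class of $X$ choose a representation $\pm(x_j-x_i)$ with $i<j$, first minimising $j$ and then minimising $i$. The class is \emph{credited} to $X_l$ if $i\leq l<j$. Let $N_l$ be the number of classes credited to $X_l$, and define
\[ R_l=(m+1)l-|X_l-X_l|-N_l. \]

\begin{proposition}\label{key}
Let $m\geq2$ and $1\leq l\leq r$.
\begin{enumerate}
\item We have $R_l\leq l-1$.
\item If $r\geq2m+1$, then $R_l\leq5l/8$. If also $m=2$, then $R_l\leq l/2$.
\item If $k\geq4$ and $r\geq2m+2k-5$, then $R_l\leq3l/(2k)$. If equality holds, then $X_l$ is a ladder with $2k$ points, and with the origin at its centre we have $X\subseteq X_l\cup\{\pm p_1,\dots,\pm p_{m-2}\}$ for some $p_1,\dots,p_{m-2}$.
\end{enumerate}
\end{proposition}

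\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the projection of $A$ along the given direction. Then $|X|=r$ and $\dim X=m=d-1$. Order $X$ so that the numbers $f_i$ of points of $A$ above $x_i$ are non-increasing. Put $g_i=f_i-1/2$ and $g_{r+1}=0$.

Finite, non-empty sets of reals satisfy $|U-V|\geq|U|+|V|-1$. So $A-A$ has at least $g_i+g_j$ points above $x_j-x_i$, and at least $2g_1$ above $0$. Summing over the chosen representations gives
\[
|A-A|\geq2g_1+2\sum_{\text{classes}}(g_i+g_j)=2\sum_{l=1}^r(g_l-g_{l+1})\big(|X_l-X_l|+N_l\big),
\]
because the classes with $j\leq l$ are exactly the classes of $X_l$. Since $\sum_l(g_l-g_{l+1})l=|A|-r/2$, for any real $\gamma$ this can be rewritten as
\begin{equation}\label{master}
|A-A|\geq(2d-2\gamma)(|A|-r/2)+2\sum_{l=1}^r(g_l-g_{l+1})(\gamma l-R_l).
\end{equation}
Take $\gamma=d-c_d(r)/2$. Then $R_l\leq\gamma l$ for all $l$ by Proposition \ref{key}. For $r\leq2m$ this follows from part (1), as $l-1\leq(1-1/(2m))l$. For $r\in\{2m+1,2m+2\}$ it is part (2). For larger $r$ it is part (3) with $k=\lceil r/2\rceil-d+3$.
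\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Write $n=|A|$. We may assume that $|A-A|\leq2dn$. By Lemma \ref{lines} there is a direction in which $A$ meets exactly $r\leq n/(dk^2)$ lines, and by hypothesis $r\geq2d+2k-7$. If $r\geq2d+2k-5$, Theorem \ref{main} gives
\[ |A-A|\geq\Big(2d-\frac3{k+1}\Big)n-dr\geq\Big(2d-\frac3k\Big)n. \]
As $\kappa(d,k)>0$, we may therefore suppose that $r\in\{2d+2k-7,\,2d+2k-6\}$. We apply \eqref{master} with $\gamma=3/(2k)$.

Suppose first that $R_l<\gamma l$ for all $l$. Then $\gamma l-R_l\geq1/(2k)$, so the last term of \eqref{master} is at least $g_1/k\geq n/(2kr)$. This is at least $dr$ when $C$ is large, and again $|A-A|\geq(2d-3/k)n$.

Otherwise, Proposition \ref{key}(3) shows that $X$ is obtained by deleting at most one of the points $\pm p_i$ from $X^*=X_l\cup\{\pm p_1,\dots,\pm p_{m-2}\}$. Keep only the term $l=r$ of the sum in \eqref{master}. Since $g_r\geq1/2$ and $R_r=dr-|X-X|$, we obtain
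\[ |A-A|\geq(2d-3/k)n-\big((2d-3/k)|X|-|X-X|\big). \]
For $X=X^*$ the bracket equals $\kappa(d,k)$, by \eqref{example} with $N=1$. Deleting one of $\pm p_i$ from the symmetric set $X^*$ removes only the differences $\pm2p_i$, so it makes the bracket smaller. This proves \eqref{sharp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $|A|$ is large in terms of $d$ and $s$, and that $|A-A|\leq2d|A|$. Let $\eta>0$ be the gap between $c_d(s)$ and the next larger value of $c_d$. Lemma \ref{lines} gives a direction in which $A$ meets $r$ lines, where $s\leq r\leq\eta|A|/d$. If $c_d(r)>c_d(s)$, Theorem \ref{main} gives $|A-A|\geq c_d(s)|A|$. Otherwise $r\leq\max(s+1,2d-2)$, and it gives the stated bound.
\end{proof}

\section{Sets of large deficiency}

The deficiencies listed in Theorem \ref{class} come from direct counts. The difference sets of $L_s$, $C_h$, $Q_h$, a simplex, $C_h^-$ and $C_h^0$ have respective sizes
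\[ 6s-3,\quad2h^2+1,\quad2h^2+4h-3,\quad h^2+h+1,\quad2h^2-1,\quad2h^2+2h+1. \]

We first study the effect of adding a point $z$ of the affine span to one of these sets $Y$. Call $y\in Y$ \emph{old} for $z$ if $z-y\in Y-Y$.

\begin{lemma}\label{add}
\begin{enumerate}
\item Adding a point $z$ to a ladder $Y$ creates at least two classes. If it creates exactly two, then either $z$ is the centre of $Y$, or $Y\cup\{z,\bar z\}$ is a ladder with opposite corners $z$ and $\bar z$. Here $\bar z$ is the reflection of $z$ in the centre of $Y$.
\item If $Y\subseteq C_h^0$ and $z\notin C_h^0$, then at most three points of $Y$ are old. If three non-zero points are old, then they are linearly independent and their sum is $z$.
\item If $Y=Q_h$ and $z\notin Y$, then at most $h+1$ points of $Y$ are old.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y=L_s$. If $z\notin\Z^2$, no point is old. The vectors $z-y$ then give at least $s$ new classes, and exactly $s$ only if $z$ is the centre. If $z\in\Z^2$, then $z$ is outside the convex hull of $Y$, so the vectors $z-y$ give distinct classes. The old points form a product $I\times J\neq Y$, which omits at least two points. It omits exactly two only if $|I|=2$ and $|J|=s-1$, or if $|I|=1$ and $|J|=s=2$. In either case $z$ prolongs a side of the ladder by one step, and the claim follows.

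(2) If $y$ is old, then $z-y$ is an integer vector of $\ell^1$-norm at most $2$. Hence $z$ is an integer vector of norm $2$ or $3$. A non-zero old point $y$ must satisfy $\|z-y\|_1<\|z\|_1$, and $0$ can be old only if $\|z\|_1=2$.

(3) After a linear change of variables, $Q_h=(K\times\{0\})\cup(\{0\}\times D)$ with $K=\{\pm1\}^3$ and $D=C_{h-3}$. Its difference set is
\[ (\{0,\pm2\}^3\times\{0\})\cup(K\times D)\cup(\{0\}\times(D-D)). \]
Write $z=(z',z'')$. If $z''=0$, then $z'\notin K$, so at most four points of $K$ and no points of $D$ are old. If $z''\in D$, then $h\geq4$ and $z'\neq0$, so at most four points of $K$ and one point of $D$ are old. In the remaining case at most one point of $K$ is old and, by the argument for (2), at most three points of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
We use induction on the number of points. Note that the theorem implies $\Delta(Y)\leq|Y|-1$, so this is available for smaller sets. Let $X\subseteq\R^h$ be $h$-dimensional with $\Delta(X)>\min(h,3)$. The cases $h\leq1$ cannot occur, since $|X-X|\geq2|X|-1$. So $h\geq2$, and we must show that $X$ is exceptional.

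\medskip\noindent\emph{Case 1: some hyperplane contains all but one point of $X$.}
Let $Y$ be the part of $X$ in this hyperplane. Then
\[ \Delta(X)=\Delta(Y)+h+1-|Y|. \]
If $|Y|=h$, then $X$ is a simplex. Otherwise $\Delta(X)\leq\Delta(Y)$, so $Y$ is exceptional and is not a ladder. If $Y$ is $Q_{h-1}$, $C_{h-1}^-$ or $C_{h-1}^0$, the displayed formula gives $\Delta(X)\leq3$. Hence $Y=C_{h-1}$ and $X=C_h^-$.

\medskip\noindent\emph{Case 2: Case 1 fails, but some hyperplane $H$ contains all but two points $a,b$ of $X$.}
Then $Y=X\cap H$ has dimension $h-1$, so $|Y|\geq h$. If $X$ has $\nu$ more classes than $Y$, then
\[ \Delta(X)=\Delta(Y)+|Y|+2h+2-2\nu. \]

Suppose that $a-b$ is parallel to $H$. By \eqref{lam} and \eqref{shift}, $\nu\geq|Y|+h-1$, and so $\Delta(X)\leq\Delta(Y)+4-|Y|\leq3$. This forces $h=2$, $|Y|=2$ and $\nu=3$. Thus $X$ is a parallelogram, which is a ladder.

Suppose now that $a-b$ is not parallel to $H$, and put $Y_0=Y\cap(a+b-Y)$. If $Y_0$ is empty, then $\nu\geq2|Y|$ and $\Delta(X)\leq2h+1-2|Y|\leq1$, which is impossible. So $Y_0$ is non-empty, and $a,b$ lie at equal distances on opposite sides of $H$. Then $\nu=2|Y|-|Y_0|+1$. With $j=|Y\setminus Y_0|$, this gives
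\begin{equation}\label{bip}
\Delta(X)=\Delta(Y)+2h-|Y|-2j.
\end{equation}

If $j=0$, then $X$ and $Y$ are symmetric about $(a+b)/2$. For $|Y|=2h-2$ or $2h-1$ we get $X=C_h$ or $X=C_h^0$. For $|Y|\geq2h$ we have $\Delta(Y)\geq\Delta(X)$, so $Y=Q_{h-1}$ and $X=Q_h$.

Let $j\geq1$. The set $Y_0\cup\{a,b\}$ has dimension $\dim Y_0+1$. As Case 1 fails, it follows that $j\geq h-\dim Y_0$. Hence $|Y_0|\geq2(h-j)$, and \eqref{bip} gives $\Delta(X)\leq\Delta(Y)-j$. Therefore $\Delta(Y)\geq5$. If $Y=Q_{h-1}$, then \eqref{bip} gives $\Delta(X)\leq3$. Otherwise we may choose coordinates with $Y\subseteq C_{h-1}^0$. If $a+b=0$, then $X$ lies in a copy of $C_h^0$ and contains a point without its negative, which puts us in Case 1. If $a+b\neq0$, then $|Y_0|\leq2$, and \eqref{bip} gives $\Delta(X)\leq2h+3-2|Y|\leq3$. So $j\geq1$ is impossible.

\medskip\noindent\emph{Case 3: every hyperplane misses at least three points of $X$.}
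Let $\phi$ be a linear functional that is injective on $X$. Let $a$ and $b$ be the points where it is largest and smallest, and put $Y=X\setminus\{a,b\}$. Then $\dim Y=h$. If $X$ has $\nu$ more classes than $Y$, then
\begin{equation}\label{pair}
\Delta(X)=\Delta(Y)+2(h+1)-2\nu.
\end{equation}

We claim that $\nu\geq h+1$. The set $S=((a-X)\cup(X-b))\setminus\{0\}$ spans $\R^h$, and $\phi>0$ on $S$. So the cone generated by $S$ has at least $h$ extreme rays. The shortest element $s$ of $S$ on such a ray is not a sum of two elements of $S$. Since $(a-y)+(y'-b)$ is such a sum for all $y,y'\in Y$, we have $s\neq a-b$ and $a-b-s\notin Y-Y$. The vectors $a-b-s$ belong to $X-X$, and $\phi$ is positive on them. Together with $a-b$ they give $h+1$ new classes, as claimed.

Thus $\Delta(X)\leq\Delta(Y)$, and $Y$ is exceptional. Let $n_a$ and $n_b$ be the numbers of points of $Y$ that are not old for $a$ and for $b$. Counting $a-b$ separately, we have $\nu\geq1+\max(n_a,n_b)$. Moreover, let $y^+$ and $y^-$ maximise and minimise $\phi$ on $Y$. Then
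\begin{equation}\label{mirror}
\nu=1+n_a=1+n_b\quad\Longrightarrow\quad a+b=y^++y^-.
\end{equation}
Indeed, in this situation $a$ and $b$ create the same classes with $Y$, and comparing the $\phi$-largest ones gives $a-y^-=y^+-b$. We now go through the possibilities for $Y$, using \eqref{pair} and Lemma \ref{add}.

\begin{itemize}
\item $Y$ is a ladder. Then $\nu=3$ and $n_a=n_b=2$. By \eqref{mirror}, $b=\bar a$, so $X$ is a ladder.
\item $Y=C_h$ with $h\geq3$. Then $\nu\leq2h-2$, while $n_a,n_b\geq2h-3$. So $a$ is a sum of three independent points of $Y$, and $b=-a$ by \eqref{mirror}. Hence $X=Q_h$.
\item $Y=Q_h$. Then $\nu\geq h+2$, giving $\Delta(X)\leq3$.
\item $Y=C_h^0$. Then $\nu\geq2h-1$, giving $\Delta(X)\leq4-h$.
\item $Y$ is a simplex and $h\geq4$. Then $|X|=h+3$, and no hyperplane contains $h+1$ points of $X$. So no four points are coplanar and all non-zero differences are distinct, giving $\Delta(X)<0$.
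\item $Y=C_h^-$ with $h\geq4$. If $a$ or $b$ equals $-\ee_h$, then $X$ is $C_h$ together with a point outside its convex hull. That point creates at least $2h-3$ classes, so $\Delta(X)\leq6-h$. Otherwise $n_a,n_b\geq2h-4$ and $\Delta(X)\leq8-h$. This forces $h=4$ and equality throughout, so each of $a,b$ is a sum of three independent points of $Y$. By the assumption of Case 3, neither has last coordinate $0$. Hence $a+b$ has last coordinate $2$, contradicting \eqref{mirror}.
\end{itemize}
Only the first two possibilities can occur, and the proof is complete.
\end{proof}

We record three consequences for a set $Y$ of dimension $h$.
\begin{itemize}
\item[(F1)] We have $\Delta(Y)\leq|Y|-1$.
\item[(F2)] If $\Delta(Y)>h$, then $Y$ is a ladder, $C_h$ or $Q_h$, with $h\geq2$. In particular, $Y$ is symmetric, has even size, does not contain its centre, and satisfies $\Delta(Y)\leq2h-1$.
\item[(F3)] If $\xi(Y)\geq3$, then $\Delta(Y)\leq3$.
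\end{itemize}

\section{Lower bounds for credited differences}

We now prove Proposition \ref{key}. Fix $l$, and write $Y=X_l$ and $h=\dim Y$. Call the points of $X\setminus Y$ \emph{later points}. Place the origin at the centre of $Y$ if $Y$ is symmetric, and at a point of $Y$ otherwise. The \emph{value} of a vector is its image modulo the span of $Y$.

The way in which representations were chosen has the following consequence.
\begin{itemize}
\item[$(*)$] Let $z$ be a later point and let $y\in Y$. The class of $z-y$ is credited to $Y$, unless $z-y\in Y-Y$ or $z-y$ is a difference of two later points that both precede $z$.
\end{itemize}
In the last situation we say that $z-y$ is \emph{blocked}.

A later point outside the affine span of its predecessors is a \emph{pivot}. There are $m-h$ pivots $p_i$, and their values $v_i$ are linearly independent. The $l$ classes of the vectors in $p_i-Y$ are all credited. Call any other credited class \emph{extra}. Then
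\begin{equation}\label{extra}
R_l=\Delta(Y)-\#\{\text{extra classes}\}.
\end{equation}
In particular $R_l\leq\Delta(Y)$. If $h=0$, then $R_l\leq0$ and there is nothing to prove, so we assume that $h\geq1$.

We next single out the later points that will supply extra classes.
\begin{itemize}
\item If $Y$ is symmetric, put $q_i=-p_i$. A later point is \emph{active} if it is neither a pivot nor the negative of an earlier later point.
\item If $Y$ is not symmetric, let $q_i$ be the first later point of value $-v_i$, if there is one. A later point is \emph{active} if it is none of the $p_i$ or $q_i$.
\end{itemize}
There are $2(m-h)+\xi(X)-\xi(Y)$ later points. In both cases, the number $t$ of active points therefore satisfies
\begin{equation}\label{active}
\xi(X)-\xi(Y)\leq2t.
\end{equation}

An active point is \emph{inner} if its value is $0$, \emph{axial} if its value is some $\pm v_i$, and \emph{oblique} otherwise. When $Y$ is symmetric, $z-Y$ and $-z-Y$ give the same classes, so we may and do count the classes of an axial point as if its value were $+v_i$. With this convention, every axial point $z$ has the same value as an earlier point $p\in\{p_i,q_i\}$, and $p\neq z$.

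Let $z_1$ and $z_2$ be the first two active points, when they exist. The later points preceding $z_1$ are among the $p_i$ and $q_i$. Those preceding $z_2$ may also include $z_1$ and, if $Y$ is symmetric, $-z_1$. Differences among the $p_i$ and $q_i$ have values $\pm2v_i$ or $\pm v_i\pm v_j$ with $i\neq j$. Each such value is taken by at most two of these vectors, and by at most one if $Y$ is symmetric.

\begin{lemma}\label{one}
Suppose that $t\geq1$.
\begin{enumerate}
\item If $z_1$ is inner, then $R_l\leq\rho\leq h-1$, where
\[ \rho=\tfrac12\big(\Delta(Y)+\Delta(Y\cup\{z_1\})-h-1\big). \]
\item If $z_1$ is axial, then $R_l\leq\Delta(Y)-\lambda(Y)\leq1$. If $\Delta(Y)-\lambda(Y)=1$, then $Y$ is symmetric, $h\geq2$ and $\Delta(Y)=2h-1$.
\item If $z_1$ is oblique, then $R_l\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No vector of $z_1-Y$ is blocked. By \eqref{new} we obtain $\Delta(Y)-\rho$ extra classes. One of $Y$ and $Y\cup\{z_1\}$ has odd size, so by (F2) their deficiencies sum to at most $3h-1$. Thus $\rho\leq h-1$.

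(2) No vector of $(p-Y)\cup(z_1-Y)$ is blocked, so \eqref{shift} gives $\lambda(Y)$ extra classes. The remaining assertions follow from \eqref{lam} and (F2).

(3) At most two of the $l$ vectors in $z_1-Y$ are blocked. If two are blocked, then $Y$ is not symmetric and some $q_i$ precedes $z_1$. In that case $Y-q_i\neq p_i-Y$, and no vector of $q_i-Y$ is blocked, so there is a further extra class of value $\pm v_i$. Either way there are at least $l-1$ extra classes, and (F1) applies.
\end{proof}

\begin{lemma}\label{two}
If $t\geq2$, then $R_l\leq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{one}, two situations remain.

\medskip\noindent\emph{First, suppose that $z_1$ is axial and $\Delta(Y)=\lambda(Y)+1$.}
Then $Y$ is symmetric, $h\geq2$, $l\geq4$ and $\Delta(Y)=2h-1$. Say that $z_1$ has value $v_1$. We have $\lambda(Y)$ extra classes and need one more.

If $z_2$ is oblique, at most three vectors of $z_2-Y$ are blocked, and $l\geq4$ suffices. The worst case is the value $2v_1$, where the candidates are $2p_1$, $2z_1$ and $p_1+z_1$.

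If $z_2$ is inner, it creates at least $\Delta(Y)-(h-1)=h\geq2$ classes with $Y$, by the computation in Lemma \ref{one}(1). Only the class of $z_1-p_1$ can be blocked.

If $z_2$ is axial, no vector of $z_2-Y$ is blocked. If its value is $v_i\neq v_1$, then \eqref{shift} gives further extra classes. If its value is $v_1$, then $p_1-Y$, $z_1-Y$ and $z_2-Y$ are three distinct translates of one set. Their union has at least $l+\lambda(Y)+1$ elements, since its extreme point in a generic direction lies in only one of them.

\medskip\noindent\emph{Second, suppose that $z_1$ is inner and $\rho\geq1$.}
Then $h\geq2$. We have $\Delta(Y)-\rho$ extra classes of value $0$ and need $\rho$ more. Put $Y'=Y\cup\{z_1\}$.

\smallskip\noindent(a) \emph{$z_2$ is oblique.} At most two vectors of $z_2-Y$ are blocked, and $l-2\geq h-1\geq\rho$.

\smallskip\noindent(b) \emph{$z_2$ is axial.} Let $p\in\{p_i,q_i\}$ be the earlier point with the same value as $z_2$, and let $q$ be the other one. Omit all mention of $q$ if $Y$ is not symmetric and $q$ does not precede $z_2$. The only vectors of this value that can be blocked are $p-z_1$ and $z_1-q$.

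At least $\lambda(Y')-1$ lines parallel to $z_2-p$ meet $Y$ and avoid $z_1$. An end point of $Y$ on each such line gives a vector of $z_2-Y$ outside $p-Y'$. So $(p-Y)\cup(z_2-Y)$ has at least $l+\lambda(Y')-1$ elements other than $p-z_1$. This yields $\lambda(Y')-2$ extra classes of value $\pm v_i$.

Let $h\geq3$. If $Y$ or $Y'$ has deficiency greater than $h$, then (F2) and \eqref{lam} give $\lambda(Y')-2\geq2h-4\geq h-1\geq\rho$. Otherwise $\rho\leq(h-1)/2\leq h-2\leq\lambda(Y')-2$.

Let $h=2$, so that $\rho=1$. There is a linear functional $\phi$ with
\[ \min_Y\phi<\phi(z_1)<\max_Y\phi\qquad\text{and}\qquad\phi(z_2)\neq\phi(p). \]
To find one, slightly perturb a functional that is non-constant on $Y$ and takes equal values at $z_1$ and at a relative interior point of the convex hull of $Y$. Consider two elements of $(p-Y)\cup(z_2-Y)\cup(Y-q)$ at which $\phi$ is largest and smallest. Neither is $p-z_1$ or $z_1-q$, so both are credited. Their $\phi$-values differ by more than $\max_Y\phi-\min_Y\phi$, so they do not both come from the pivot. One of them is therefore extra.

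\smallskip\noindent(c) \emph{$z_2$ is inner and $Y$ is not symmetric.} Put $Y''=Y\cup\{z_1,z_2\}$. Every class of $Y''$ that is not a class of $Y$ is extra, except possibly that of $z_1-z_2$. By \eqref{new},
\[ R_l\leq\tfrac12\big(\Delta(Y)+\Delta(Y'')\big)-h-1+\varepsilon, \]
where $\varepsilon=0$ if $z_1-z_2\in Y-Y$, and $\varepsilon=1$ otherwise. By (F2), $\Delta(Y)\leq h$, so we are done if $\Delta(Y'')\leq h$.

Otherwise $Y''$ is as in (F2). As $Y$ is not symmetric, the reflections of $z_1$ and $z_2$ in the centre of $Y''$ both lie in $Y$. Hence $\varepsilon=0$. It remains to see that $\Delta(Y)+\Delta(Y'')\leq2h+2$. This is clear if $Y''$ is a ladder or $Q_h$, as then $\Delta(Y'')\leq h+2$. If $Y''=C_h$, then $|Y|=2h-2$, and Theorem \ref{class} gives $\Delta(Y)\leq3$.

\smallskip\noindent(d) \emph{$z_2$ is inner and $Y$ is symmetric.} Put $Y''=Y\cup\{\pm z_1,\pm z_2\}$. By the symmetry of $Y$ and by $(*)$, every class of $Y''$ that is not a class of $Y$ is extra, except possibly those of $2z_1$, $2z_2$ and $z_1\pm z_2$. Also $\xi(Y'')\geq3$, so $\Delta(Y)+\Delta(Y'')\leq(2h-1)+3$ by (F2) and (F3).

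If $z_1$ or $z_2$ is zero, then $|Y''|=l+3$ and there are at most two exceptions. Then \eqref{new} gives $R_l\leq(3-h)/2<1$, which suffices as $R_l$ is an integer. Otherwise $|Y''|=l+4$, and \eqref{new} gives
\[ R_l\leq\tfrac12\big(\Delta(Y)+\Delta(Y'')\big)-2(h+1)+4\leq3-h. \]
So we are done unless $h=2$ and $Y$ is a ladder.

In that case $\rho=1$, so $z_1\neq0$ creates exactly two classes. By Lemma \ref{add}(1), $L=Y\cup\{\pm z_1\}$ is a ladder with opposite corners $\pm z_1$. Its other two corners $\pm y$ lie in $Y$. Inspection of the rectangle $L_s-L_s$ shows that if both $z_2-y$ and $z_2+y$ lay in $L-L$, then $z_2$ would lie in $L$, which it does not. So one of them gives a third extra class, and $R_l\leq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Part (1) follows from \eqref{extra} and (F1).

For (2) we have $\xi(X)\geq1$. If $\xi(Y)\geq1$, Theorem \ref{class} gives $\Delta(Y)\leq l/2$, unless $Y=Q_3$. In that case $m\geq3$ and $\Delta(Y)=5l/8$. If $\xi(Y)\in\{-1,0\}$, then $t\geq1$ by \eqref{active}, and Lemma \ref{one} gives $R_l\leq\max(1,h-1)\leq l/2$. If $\xi(Y)\leq-2$, then $t\geq2$ and Lemma \ref{two} applies.

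For (3) we have $\xi(X)\geq2k-5$. If $t\geq2$, then $R_l\leq0$ by Lemma \ref{two}.

Suppose that $t=1$. By \eqref{active}, $\xi(Y)\geq2k-7\geq1$, so $l\geq2k-5>2k/3$. This gives the strict inequality if $R_l\leq1$. If $R_l\geq2$, Lemma \ref{one} shows that $z_1$ is inner, $h\geq3$, and $\Delta(Y)+\Delta(Y\cup\{z_1\})\geq8$. By (F3) we must have $\xi(Y)\in\{1,2\}$, which forces $k=4$. By Theorem \ref{class}, the two deficiencies are at most $h$ and $5$ when $\xi(Y)=1$, and at most $5$ and $3$ when $\xi(Y)=2$. In both cases $R_l\leq\rho\leq2$. As $l\geq7$, this is less than $3l/8$.

Finally, suppose that $t=0$. Then $\xi(Y)\geq2k-5\geq3$, so $l\geq2k-5+2h$ and $R_l\leq\Delta(Y)\leq3$. The strict inequality holds in each of the following cases:
\begin{itemize}
\item $h\geq3$, since then $l>2k$;
\item $h=1$, since then $\Delta(Y)\leq1$ and $l\geq2k-3$;
\item $h=2$ and $Y$ is not a ladder, since then $\Delta(Y)\leq2$ and $l\geq2k-1$.
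\end{itemize}
If $Y$ is a ladder, then $l$ is even, so $l\geq2k$ and $R_l\leq3\leq3l/(2k)$. Equality requires $l=2k$. Since $Y$ is then symmetric and there are no active points, every later point is one of $\pm p_1,\dots,\pm p_{m-2}$.
\end{proof}

\end{document}
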